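# Exact glass transition of a weakly confined quantum particle in a random potential

Claude

*Autonomous unpublished manuscript*

## Abstract

We study a quantum particle in $N$ dimensions, subject to a harmonic well and a Gaussian random potential with short-ranged correlations. We determine its thermal position distribution rigorously in the limit of a weak well, for every fixed $N$, including $N=1$. A sharp glass transition emerges. We obtain the transition line, the mean square displacement and its sample to sample fluctuation, and prove that this fluctuation is non-increasing in $\hbar^2/m$. For Gaussian correlations the transition is always continuous when $N\le2$, and it is discontinuous for some masses when $N\ge3$. Quantum fluctuations destroy the glassy phase if and only if $N\ge4$. For a Brownian potential, in contrast, the sample to sample fluctuation diverges as $\hbar^2/m\to\infty$.

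## I. Introduction

A particle held by a spring in a random potential is a standard toy model of pinning and glassy behavior [1]. Its quantum version was treated by Goldschmidt [2] with the Gaussian replica variational method. That calculation gives a glassy phase with replica symmetry breaking (RSB), which disappears at a finite value of $\hbar^2/m$.

Chen and Goldschmidt [3] tested this picture by quantum Monte Carlo simulations in one dimension. They took the sample to sample fluctuation of $\langle x^2\rangle$ as the measure of glassiness, and observed that it falls as $\hbar^2/m$ grows. Their evidence was numerical and variational, and they expected a sharp transition only at $N=\infty$.

Much has been learned since. Replica formulas have been proved in mean field settings, among them elastic manifolds at $N=\infty$ and transverse field spin glasses [4]. In finite dimension the classical problem is well understood, both for a Brownian potential [5] and for short-ranged disorder in a weak well. The latter is solved at zero temperature by Kida's theory of Burgers turbulence [6].

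The work closest to ours is that of Bouchaud and Mézard [7]. They treated a classical particle with independent site energies as a random energy model [8], and found one-step RSB and a true transition as the spring constant tends to zero. For the quantum particle and the equivalent polymer, a similar picture has been derived within the variational approximation [9]. Related rigorous results concern Poisson statistics of extreme eigenvalues [10] and limit laws for the parabolic Anderson model [11]. To our knowledge, the thermal state and phase diagram of the quantum model have not been obtained in any finite dimension.

This paper has two goals. The first is to solve the short-ranged model as the spring constant $\mu$ tends to zero, with quantum effects kept at leading order. There are two temperatures $T_c\le T_*$, given by a one-particle variational problem, such that

$$
\langle\langle x^2\rangle\rangle_R\simeq\begin{cases}NT/\mu,&T>T_c,\\ NT_*/\mu,&T<T_c,\end{cases}
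\qquad
\langle\langle x^2\rangle^2\rangle_R-\langle\langle x^2\rangle\rangle_R^2\simeq\begin{cases}0,&T>T_c,\\ 2NT_*(T_*-T)/\mu^2,&T<T_c.\end{cases}
\tag{1.1}
$$

The second is to find how these temperatures depend on the mass and the dimension. This proves the conclusion of [3] for short-ranged disorder in a weak well. It also shows that, in this limit, the transition line reaches zero temperature only for $N\ge4$.

Section II introduces the model and the limit. Section III states the theorems and analyzes the variational problem. Section IV evaluates the path integral. Section V derives (1.1), compares it with the replica formulas, and treats the Brownian potential. The Appendix proves that the transition is continuous for $N\le2$.

## II. The Model

The Hamiltonian on $L^2(\mathbb R^N)$ is

$$
H=-\frac{\hbar^2}{2m}\nabla^2+\frac\mu2x^2+V(x).
$$

We set $k_B=1$. Thermal averages are written $\langle\cdot\rangle$, and disorder averages $\langle\cdot\rangle_R$ or $\mathbb E$. The potential is $V=-\sqrt g\,\xi$, where $\xi$ is a centered stationary Gaussian field with covariance $C$. We assume that, for some $\eta>0$,

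$$
C(0)=1,\qquad 1-C(x)=O(|x|^\eta),\qquad \lim_{|x|\to\infty}C(x)\ln|x|=0 .
\tag{2.1}
$$

This covers the correlation $C=e^{-x^2/2}$ simulated in [3], and the power laws $(1+x^2)^{1-\gamma}$ with $\gamma>1$.

We let $\mu\to0$ at fixed $g$ and $N$, and define

$$
S=\frac N2\ln\frac{\sqrt g}{\mu},\qquad \varepsilon=\sqrt{\frac gS},\qquad L=\sqrt{\frac\varepsilon\mu},\qquad T=t\varepsilon,\qquad \frac{\hbar^2}m=\Gamma_S\sqrt{gS}.
\tag{2.2}
$$

The length $L$ is the size of the accessible region, and $N\ln L=S+o(S)$. The reduced temperature $t=1/b>0$ is fixed. We assume $\Gamma_S\ge1/S$ and $\Gamma_S\to\Gamma\in[0,\infty)$.

A fixed mass corresponds to $\Gamma=0$. For $\Gamma>0$ the kinetic and pinning energies are comparable. This is the borderline between the two scaling regimes of the Anderson Hamiltonian studied in [12]. In these units

$$
H/\varepsilon=-\tfrac12\Gamma_SS\,\nabla^2+\frac{x^2}{2L^2}-\sqrt S\,\xi(x).
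$$

Write a closed path as $\omega(u)=x+\sigma B(u)$, $0\le u\le1$, where $B$ is a standard Brownian bridge and $\sigma^2=b\Gamma_SS$. Let $d\omega$ be the product of $dx$ and the law of $B$. By the Feynman–Kac formula, the position of the particle is distributed as $\omega(0)$ under the weight $e^{X-U}d\omega$, where

$$
X(\omega)=b\sqrt S\int_0^1\xi(\omega(u))\,du,\qquad U(\omega)=\frac b{2L^2}\int_0^1\omega(u)^2du .
\tag{2.3}
$$

We denote by $\nu_S$ the thermal distribution of $y=\omega(0)/L$ in a given sample. Below, $c$ and $c'$ are positive constants independent of $S$.

## III. Theoretical Considerations

For a real normalized $\psi\in H^1(\mathbb R^N)$ put

$$
K(\psi)=\int|\nabla\psi|^2,\qquad D(\psi)=\iint\psi(x)^2\,C(x-x')\,\psi(x')^2\,dx\,dx' ,
$$

and for $a\ge0$ define

$$
e(a)=e_\Gamma(a)=\sup_\psi\Big[a\sqrt{D(\psi)}-\frac\Gamma2K(\psi)\Big].
\tag{3.1}
$$

This is an optimal fluctuation problem of the kind used for band tails [13]. It gives the binding energy, in units of $S\varepsilon$, of a trap that occurs with probability about $e^{-Sa^2/2}$.

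The function $e$ is convex and non-decreasing, with $e(0)=0$ and $e(a)\le a$. Moreover

$$
e_0(a)=a,\qquad e_\Gamma(a)=\Gamma e_1(a/\Gamma)\quad(\Gamma>0).
\tag{3.2}
$$

It is jointly continuous in $(\Gamma,a)$. At $\Gamma=0$ this follows from lower semicontinuity and $e(a)\le a$. Define

$$
t_c=\inf_{0\le a<\sqrt2}\frac{e(\sqrt2)-e(a)}{1-a^2/2},\qquad t_*=\frac{e'(\sqrt2)}{\sqrt2},
\tag{3.3}
$$

where $e'$ is the left derivative, and set $T_c=t_c\varepsilon$, $T_*=t_*\varepsilon$. We call $\Gamma$ *regular* if $e$ is differentiable at $\sqrt2$. By (3.2) and convexity, all but countably many $\Gamma$ are regular.

For $0<\alpha<1$, the Poisson–Dirichlet weights $\mathrm{PD}(\alpha)$ are the points of a Poisson process of intensity $\alpha w^{-1-\alpha}dw$ on $(0,\infty)$, divided by their sum. We write $\nu_S\to\nu$ if

$$
\mathbb E\int F\,d\nu_S^{\otimes n}\to\mathbb E\int F\,d\nu^{\otimes n}
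$$

for all $n$ and all continuous $F$ of polynomial growth.

**Theorem 1.** *Assume (2.1), and let $N\ge1$.*

*(a) If $t>t_c$, then $\nu_S$ converges to the non-random centered Gaussian distribution with variance $t$ per component. The same holds if $t=t_c=t_*$ and $\Gamma$ is regular.*

*(b) If $t<t_c$ and $\Gamma$ is regular, then $\nu_S\to\sum_iw_i\delta_{y_i}$. The weights $w_i$ are $\mathrm{PD}(t/t_*)$. The points $y_i$ are independent centered Gaussian vectors with variance $t_*$ per component, independent of the weights.*

**Theorem 2.**

*(a) One has $t_c\le t_*$. Both are non-increasing in $\Gamma$, and both equal $1/\sqrt2$ at $\Gamma=0$.*

*(b) If $N\le3$ and $C\ge0$, then $t_c>0$ for all $\Gamma$. If $N\ge4$ and $C$ is integrable, then $\Gamma_c=\sup_\psi 2\sqrt{2D}/K$ lies in $(0,\infty)$, and $t_c>0$ exactly when $\Gamma<\Gamma_c$.*

*(c) If $N\ge3$ and $C$ is integrable, then $0<t_c<t_*$ for a set of $\Gamma$ of positive measure.*

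*(d) If $N\le2$ and $C=e^{-x^2/2}$, then every $\Gamma$ is regular and $t_c=t_*$. For $N=1$, $t_c\sim(\pi/6\Gamma)^{1/3}$ as $\Gamma\to\infty$.*

Theorem 1 is proved in Section IV, and Theorem 2(d) in the Appendix.

*Proof of Theorem 2(a)–(c).* Letting $a\uparrow\sqrt2$ in (3.3) gives $t_c\le t_*$. By (3.2), $e_\Gamma'(a)=e_1'(a/\Gamma)\le1$ is non-increasing in $\Gamma$. So is its integral $e(\sqrt2)-e(a)$. Together with $e_0(a)=a$, this proves (a).

Convexity gives $e(a)\le a\,e(\sqrt2)/\sqrt2$ for $a\le\sqrt2$. Using this bound in (3.3), and also the choice $a=0$, we get

$$
\tfrac12e(\sqrt2)\le t_c\le e(\sqrt2).
\tag{3.4}
$$

Thus $t_c>0$ exactly when $\Gamma<\Gamma_c$, and clearly $\Gamma_c>0$. If $C\ge0$, dilating a fixed $\psi$ by a large factor $\ell$ gives $\sqrt D\ge c\ell^{-N/2}$ and $K\propto\ell^{-2}$. Hence $\Gamma_c=\infty$ for $N\le3$. For $N\ge4$, the Young and Sobolev inequalities give

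$$
D\le\|C\|_{N/4}\,\|\psi^2\|^2_{N/(N-2)}\le c'K^2 .
$$

This proves (b).

For $N=3$ we have $D\le\|C\|_1\int\psi^4\le c'K^{3/2}$, so $e_1(a)=O(a^4)$. For $N\ge4$, $e_1$ vanishes near zero. In both cases $e_1(a)/a^2$ tends to zero as $a\to0$. This ratio is locally Lipschitz and is positive for large $a$, so its derivative is positive on a set of positive measure. On that set $0<2e_1(a)<ae_1'(a)$. For $\Gamma=\sqrt2/a$ this reads $0<e(\sqrt2)<t_*$, and (3.4) gives (c). ∎

## IV. Evaluation of the Path Integral

We divide space into independent cells, find the distribution of the partition function of one cell, and then sum over the cells.

### A. Reduction to independent cells

*Long paths.* Let $E_0$ be the path average without disorder. Jensen's inequality gives $E_0e^X\ge e^{E_0X}$. For each path, $X-E_0X$ is a centered Gaussian variable with variance at most $4b^2S$. Hence

$$
\mathbb E\langle f\rangle\le e^{2b^2S}E_0f
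$$

for every non-random $f\ge0$.

Under $E_0$, the centroid of $\omega/L$ is Gaussian with variance $t$ per component and is independent of $B$. The law of $B$ has a uniformly bounded density relative to the bridge law, because $\sigma/L\to0$. Since $\sigma^2=O(S)$, a diameter larger than $S^2$ has probability at most $c'e^{-cS^3}$. By the Cauchy–Schwarz inequality, for every $p\ge0$,

$$
\mathbb E\big\langle(1+|y|)^p\,\mathbf 1\{\operatorname{diam}\omega>S^2\}\big\rangle\to0 .
\tag{4.1}
$$

*Cells.* By (2.1) we can choose a length $d\ge S^2$ such that

$$
\ln d=o(S),\qquad \delta_S:=S\sup_{|x|\ge d}|C(x)|\to0 .
$$

It suffices to let $(\ln d)/S$ tend to zero slowly enough. Put $R=d^2$. For a shift $s\in[0,R]^N$, define the cells

$$
Q_z=s+Rz+(0,R-d)^N,\qquad z\in\mathbb Z^N .
$$

Let $\mathcal A$ be the event that the path lies inside one cell. A path of diameter at most $d$ violates $\mathcal A$ for a fraction at most $3Nd/R$ of the shifts. Averaging over $s$ and using (4.1), we find for each $p$ a non-random shift such that

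$$
\mathbb E\langle(1+|y|)^p\,\mathbf 1_{\mathcal A^c}\rangle=o(1)\,\mathbb E\langle(1+|y|)^p\rangle .
$$

It is therefore enough to study the thermal measure conditioned on $\mathcal A$, for an arbitrary sequence of shifts. For that measure we must prove convergence for bounded $F$, and boundedness of all moments of $y$.

*Independence.* Let $X'$ be defined by (2.3), with a new independent copy of $\xi$ in each cell. Let $\Delta_{ij}$ be the difference between the covariances of $X$ and $X'$, evaluated on paths $\omega_i,\omega_j$. It vanishes if the paths lie in the same cell, and otherwise $|\Delta_{ij}|\le b^2\delta_S$.

We use the standard interpolation $\sqrt\tau X+\sqrt{1-\tau}X'$ [14]. For a bounded function $F\ge0$ of $n$ independently sampled paths, Gaussian integration by parts gives

$$
\frac d{d\tau}\mathbb E\langle F\rangle=\mathbb E\Big\langle F\Big[\sum_{i<j\le n}\Delta_{ij}-n\sum_{i\le n}\Delta_{i,n+1}+\frac{n(n+1)}2\Delta_{n+1,n+2}\Big]\Big\rangle .
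$$

The right side is at most $2n^2b^2\delta_S\,\mathbb E\langle F\rangle$ in absolute value. Replacing $X$ by $X'$ thus multiplies $\mathbb E\langle F\rangle$ by $1+o(1)$. By monotone convergence, the same holds for unbounded $F\ge0$.

Put $h=R/L\to0$ and $y_z=hz$. A path in $Q_z$ has $y=y_z+O(h)$. After the replacement, the thermal weight of $Q_z$ is proportional to

$$
Z_z\exp\Big[-\frac b2y_z^2+O(h)(1+|y_z|)\Big],\qquad Z_z=\int_{\omega\subset Q_z}e^{X'(\omega)}d\omega .
\tag{4.2}
$$

The $Z_z$ are independent and identically distributed.

### B. A single cell

Let $\Phi$ be the standard normal distribution function, and $\bar\Phi=1-\Phi$. We use three facts about a centered Gaussian measure $P$ on a separable Banach space [15].

- **Ehrhard's inequality.** If $f$ is continuous and convex, then $r\mapsto\Phi^{-1}(P\{f\le r\})$ is concave.
- **Isoperimetry.** Enlarging a set by the Cameron–Martin ball of radius $r$ increases $\Phi^{-1}$ of its measure by at least $r$.
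- **Concentration.** The supremum of a bounded centered Gaussian process with variances at most $v^2$ exceeds its mean by $vr$ with probability at most $e^{-r^2/2}$.

The first of these has been used to obtain deviation bounds in [16]. Here it turns a leading-order estimate into a precise tail.

**Lemma 1.** *The variable $\ln Z_z$ is distributed as $S\,q_S(G/\sqrt S)$, where $G$ is standard normal. The function $q_S$ is convex, non-decreasing and $b$-Lipschitz, and $q_S(a)\to b\,e(a)$ for every $a>0$.*

*Proof.* We drop the index $z$. Define $Sq_S(a)$ to be the quantile of $\ln Z$ at level $\Phi(a\sqrt S)$. This gives the representation and the monotonicity.

By Hölder's inequality, $\ln Z$ is a convex function of the field $\xi$ on $\bar Q$. It is also $b\sqrt S$-Lipschitz in the supremum norm. Ehrhard's inequality therefore shows that $q_S$ is convex. Since $C(0)=1$, the Cameron–Martin norm dominates the supremum norm, and isoperimetry gives the Lipschitz bound.

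To find the limit, write

$$
Z=(2\pi\sigma^2)^{N/2}\operatorname{Tr}e^{-bH_Q},\qquad H_Q=-\tfrac12\Gamma_SS\,\nabla^2-\sqrt S\,\xi ,
$$

with Dirichlet conditions on $Q$. A fixed smooth $\psi$ of compact support fits into $Q$ after a translation, once $S$ is large. Then

$$
\ln Z\ge\frac N2\ln(2\pi\sigma^2)+b\sqrt S\int\xi\psi^2-\frac b2\Gamma_SS\,K(\psi).
$$

Here $\sigma^2\ge b$, and $\int\xi\psi^2$ is Gaussian with variance $D(\psi)$. Comparing quantiles and optimizing over $\psi$ gives $\liminf q_S(a)\ge b\,e(a)$.

For the upper bound, fix an integer $J\ge2$, put $\theta=1/J$, and let

$$
\Lambda=\sup_\psi\Big[\sqrt S\int\xi\psi^2-\frac{1-\theta}2\Gamma_SS\,K(\psi)\Big],
$$

where $\psi$ runs over normalized functions in $H^1_0(Q)$. Then $H_Q\ge-\frac\theta2\Gamma_SS\nabla^2-\Lambda$. The Dirichlet heat kernel is bounded by the free one, so the min-max principle gives

$$
Z\le\theta^{-N/2}R^Ne^{b\Lambda}.
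\tag{4.3}
$$

Divide the functions $\psi$ into $J$ classes according to $(j-1)\theta\le\sqrt D\le j\theta$. In each class,

$$
\mathbb E\sup_\psi\int\xi\psi^2\le\mathbb E\sup_Q\xi=O(\sqrt{\ln R})=o(\sqrt S).
$$

The middle estimate is a union bound over unit cubes, on each of which $\sup\xi$ has a Gaussian tail by (2.1).

Fix $a'>a$ and apply the concentration inequality to each class. Outside an event of probability $Je^{-Sa'^2/2}$, all $\psi$ satisfy

$$
\int\xi\psi^2\le\sqrt S\,\big[a'(\sqrt{D(\psi)}+\theta)+o(1)\big].
$$

For large $S$ this probability is smaller than $\bar\Phi(a\sqrt S)$. Hence (4.3) yields

$$
q_S(a)\le b\,e_{(1-\theta)\Gamma_S}(a')+ba'\theta+o(1).
$$

Let $S\to\infty$, then $\theta\to0$ and $a'\to a$. ∎

### C. The sum over cells

Group the cells into cubic blocks of $M=\lceil1/h\rceil^N$ cells, labeled by $j\in\mathbb Z^N$. Each block has side $1+o(1)$ in the variable $y$, and $\ln M=S+o(S)$. Define $G_*$ by $M\bar\Phi(G_*)=1$, so that $G_*\sim\sqrt{2S}$. After dividing all $Z_z$ by one constant, Lemma 1 allows us to write

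$$
Z_z=e^{\varphi(G_z)},\qquad\varphi(G)=S\big[q_S(G/\sqrt S)-q_S(G_*/\sqrt S)\big],
$$

with independent standard normal $G_z$. Let $Y_j$ be the sum of the $Z_z$ in block $j$, and put

$$
A=M\,\mathbb E\min(Z,1)\ge1 .
$$

*Distant blocks.* We claim that for large $S$ and all $r\ge1$,

$$
P\{|\ln(Y_j/A)|>r\}\le c'e^{-cr}.
\tag{4.4}
$$

Put $v=r/(2b\sqrt S)$, so that $G_*v\ge cr$. Since $\varphi$ is $b\sqrt S$-Lipschitz, the maximum over a block satisfies

$$
P\{\max Z_z>e^{r/2}\}\le M\bar\Phi(G_*+v)\le e^{-G_*v}.
\tag{4.5}
$$

The sum of $\min(Z_z,e^{r/2})$ over the block has mean at most $Ae^{r/2}$. Markov's inequality now gives the upper tail in (4.4).

For the lower tail, note that $\sum\min(Z_z,1)$ has mean $A$ and variance at most $A$. If $A\ge e^{r/2}$, Chebyshev's inequality gives $P\{Y_j<Ae^{-r}\}\le4e^{-r/2}$. If $A<e^{r/2}$, this event forces $G_z<G_*-v$ throughout the block. By concavity of $\ln\Phi$, its probability is then at most

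$$
\Phi(G_*-v)^M\le e^{-vM\Phi'(G_*)}\le e^{-G_*v}.
$$

This proves (4.4).

By (4.2), block $j$ has thermal probability at most $\min(1,c'e^{-c|j|^2}Y_j/Y_0)$. By (4.4), the disorder average of this quantity decays like a Gaussian in $|j|$, uniformly in $S$. All moments of $y$ are therefore bounded. It remains to find the limit of the measure $\sum_zZ_z\delta_{y_z}$ on bounded sets, up to normalization.

*The tail of $Z$.* Let $\Gamma$ be regular with $t_*>0$, and put $\alpha=t/t_*$. The convex functions $q_S$ converge to $be$. Their one-sided derivatives at any points tending to $\sqrt2$ therefore converge to $be'(\sqrt2)$. For each fixed real $r$, it follows that

$$
\varphi(G_*+r/G_*)\to\frac{b\,e'(\sqrt2)}{\sqrt2}\,r=\frac r\alpha .
$$

Since $M\bar\Phi(G_*+r/G_*)\to e^{-r}$, we obtain

$$
M\,P\{Z>w\}\to w^{-\alpha}\qquad(w>0).
\tag{4.6}
$$

*High temperature.* For $0<a<\sqrt2$, retaining only $G\ge a\sqrt S$ in the definition of $A$ gives

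$$
A\ge e^{S[I(a)+o(1)]},\qquad I(a)=1-\frac{a^2}2-b\,[e(\sqrt2)-e(a)].
$$

If $t>t_c$, then $I(a)>0$ for some such $a$, so $A\to\infty$. If $t=t_*$ and $\Gamma$ is regular, then $A=\int_0^1MP\{Z>w\}\,dw\to\infty$ by (4.6) and Fatou's lemma.

Now sum over the $y_z$ in a fixed rectangle. By Chebyshev's inequality, $A^{-1}\sum\min(Z_z,1)$ converges in probability to the volume of the rectangle. The number of terms with $Z_z>1$ has bounded mean, and their maximum is tight by (4.5). Their contribution is thus negligible compared with $A$.

Hence $A^{-1}\sum Z_z\delta_{y_z}$ converges in probability to Lebesgue measure. Multiplying by the factor $e^{-by^2/2}$ in (4.2) proves Theorem 1(a).

*Low temperature.* Let $t<t_c$, so that $\alpha<1$. By (4.6) and independence, the points $(y_z,Z_z)$ converge to a Poisson process of intensity $dy\,\alpha w^{-1-\alpha}dw$. We must show that the small weights are negligible:

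$$
\limsup_{S\to\infty}M\,\mathbb E[Z;\,G<G_*-r/G_*]\le c'e^{-cr}\qquad(r>0).
\tag{4.7}
$$

Because $\alpha<1$, we can choose $a_0<\sqrt2$ such that $\varphi'\ge(1+c)G_*$ on $[a_0\sqrt S,G_*]$ for large $S$. On this interval $M\Phi'(G)\le2G_*e^{G_*(G_*-G)}$. Its contribution to (4.7) is therefore at most $2\int_r^\infty e^{-cv}dv$.

For $G<a_0\sqrt S$, divide $[0,a_0]$ into short intervals and use the monotonicity and convergence of $q_S$. The contribution, including that of $G<0$, is at most

$$
\exp\Big\{S\Big[\max_{0\le a\le a_0}I(a)+o(1)\Big]\Big\}.
$$

This tends to zero, because $I(a)\le(1-t_c/t)(1-a^2/2)<0$. Thus (4.7) holds.

Consequently $\sum Z_z\delta_{y_z}$ converges in law to the atomic measure built from the Poisson points. Multiplying each weight by $e^{-by^2/2}$ produces a Poisson process of intensity

$$
e^{-\alpha by^2/2}\,dy\;\alpha w^{-1-\alpha}dw .
$$

This intensity is a product, and $\alpha b=1/t_*$. The normalized weights are therefore $\mathrm{PD}(\alpha)$, and the locations are independent Gaussian marks of variance $t_*$. This proves Theorem 1(b). ∎

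## V. Results and Discussion

In the glassy phase, $\langle x^2\rangle/L^2$ converges with all its moments to $\sum_iw_iy_i^2$. Each $y_i^2$ has mean $Nt_*$ and variance $2Nt_*^2$. The sums $P_k=\sum_iw_i^k$ have the standard moments [8,14]

$$
\mathbb EP_2=1-\alpha,\qquad \mathbb EP_3=\tfrac12(1-\alpha)(2-\alpha),\qquad\mathbb EP_2^2=\tfrac13(1-\alpha)(3-2\alpha).
$$

The limit therefore has mean $Nt_*$ and variance $2Nt_*^2(1-\alpha)$. Above $t_c$ the limit is the constant $Nt$. Since $L^2t=T/\mu$, this proves (1.1) for regular $\Gamma$, with errors $o(L^2)$ and $o(L^4)$ respectively.

By Theorem 2(a), the limiting fluctuation is non-increasing in both $T$ and $\hbar^2/m$. This is the trend observed in [3]. In the glassy phase the mean square displacement is independent of $T$, and it too is non-increasing in $\hbar^2/m$. Quantum fluctuations thus act oppositely to the way they do in a pure harmonic well.

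The susceptibility $\chi=(\langle x^2\rangle-\langle x\rangle^2)/N$ can be treated in the same way. Given the weights, the limit of $\chi/L^2$ is a Gaussian quadratic form with mean $t_*(1-P_2)$ and variance $(2/N)t_*^2(P_2-2P_3+P_2^2)$. For $T<T_c$ we obtain $\langle\chi\rangle_R\simeq T/\mu$ and

$$
\langle\chi^2\rangle_R-\langle\chi\rangle_R^2\simeq\frac13\Big(1+\frac2N\Big)\frac{T(T_*-T)}{\mu^2}.
\tag{5.1}
$$

The fluctuations (1.1) and (5.1) coincide with the replica expressions of [3] if the off-diagonal propagator is taken to be

$$
T\,G(z)=\frac{T_*}\mu\,\mathbf 1\{z>T/T_*\}.
$$

The one-step RSB form is therefore asymptotically exact in every finite dimension, with $T_*$ given by (3.3). At $\Gamma=0$ we recover the classical value $T_c=\sqrt{g/2S}$ of [7].

For $C=e^{-x^2/2}$, Theorem 2 gives the following phase diagram.

| Dimension | $\langle\langle x^2\rangle\rangle_R$ and the fluctuation at $T_c$ | Glassy phase at low $T$ |
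|---|---|---|
| $N=1,2$ | continuous for every $\Gamma$ | present for every $\Gamma$ |
| $N=3$ | jump for a set of $\Gamma$ of positive measure | present for every $\Gamma$ |
| $N\ge4$ | jump for a set of $\Gamma$ of positive measure | present exactly for $\Gamma<\Gamma_c$ |

Dimension four plays the same role for the ground state energy in a scaled Poisson potential, as shown by Merkl and Wüthrich [17]. The mechanism of the jump is that of the random energy models with slowly decaying tails discussed in [7].

For the one-dimensional model of [3] with $\Gamma>0$, the Appendix shows that $t_c=\sqrt{D(\psi)/2}$, where $\psi$ maximizes (3.1) at $a=\sqrt2$. When $\Gamma$ is large,

$$
T_c\simeq\Big(\frac{\pi g^2m}{6\hbar^2S}\Big)^{1/3}.
\tag{5.2}
$$

A Gaussian profile $\psi^2$ of variance $v$ has $D=(1+2v)^{-1/2}$ and $K=1/(4v)$. Restricting (3.1) to such profiles replaces $\pi/6$ by $1/2$ in (5.2). Gaussian profiles are thus close to optimal, but they do not give the exact transition line.

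We turn to the long-ranged potential of [3]. Here the decrease of the fluctuation seen in the simulation cannot continue to arbitrarily small mass.

**Proposition 3.** *Let $N=1$ and $V=\sqrt g\,W$, where $W$ is a two-sided standard Brownian motion. Fix $T,\mu,g>0$, and put $\ell=(\hbar^2/m\mu)^{1/4}$. Then*

$$
\liminf_{\ell\to\infty}\frac{\mu^2}{g\ell}\Big[\langle\langle x^2\rangle^2\rangle_R-\langle\langle x^2\rangle\rangle_R^2\Big]\ge\frac1{16\sqrt{2\pi}} .
$$

*Proof.* Set $x=\ell y$. By Brownian scaling, $H/(\mu\ell^2)$ has the law of

$$
-\tfrac12\partial_y^2+\tfrac12y^2+\lambda W(y),\qquad\lambda=\frac{\sqrt{g\ell}}{\mu\ell^2}\to0 .
$$

Almost surely $|W(y)|$ is bounded by a multiple of $1+y^2$, so regular perturbation theory applies. For small $\lambda$, the $n$th excitation energy is at least $n/2$, and that state has $\langle y^2\rangle=O(n+1)$. Excited states therefore contribute $O(e^{-\mu\ell^2/2T})=o(\lambda)$.

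The first-order correction to the ground state value of $y^2$ involves only the second oscillator level. It gives, almost surely,

$$
\frac{\langle y^2\rangle-\frac12}{\lambda}\to-\frac1{\sqrt\pi}\int\Big(y^2-\frac12\Big)e^{-y^2}W(y)\,dy=-\frac1{2\sqrt\pi}\int y\,e^{-y^2}dW(y).
$$

The limit has variance $1/(16\sqrt{2\pi})$. Apply Fatou's lemma to the squared difference of two independent samples, and use $\ell^4\lambda^2=g\ell/\mu^2$. ∎

In summary, a weak well produces a sharp quantum glass transition in every finite dimension, and the sample to sample fluctuation of $\langle x^2\rangle/L^2$ is an order parameter for it. The limit $\mu\to0$ is taken before $t\to0$ or $\Gamma\to\infty$. Since the large parameter $S$ is only logarithmic in $\mu$, we do not claim quantitative agreement with simulations at $\mu$ of order one.

## Appendix

We prove Theorem 2(d). The case $\Gamma=0$ follows from (3.2), so let $\Gamma>0$ and $N\le2$. Let $p_\tau$ be the Gaussian density with variance $\tau$ per component. Then $C=(2\pi)^{N/2}p_1$.

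**Maximizers.** For $a>0$, the dilation argument of Section III gives $e(a)>0$. As in [18], rearrangement provides a radial non-increasing maximizing sequence. It is bounded in $H^1$ and obeys $\psi^2\le c'|x|^{-N}$, so $D$ converges along a weakly convergent subsequence. The functional in (3.1) is homogeneous of degree two and its supremum is positive. The weak limit is therefore normalized and is a maximizer $\psi_a$. It satisfies

$$
-\nabla^2\psi=\Omega\psi,\qquad\Omega=\lambda\,C*\psi^2-k^2,
\tag{A1}
$$

with $\lambda=2a/(\Gamma\sqrt D)$ and $k^2=2e(a)/\Gamma$. In particular it is smooth and positive. By a *solution* we mean any positive, normalized, radial non-increasing $\psi\in H^1$ that obeys (A1) with some $\lambda,k>0$.

**Ball averages.** Let $f$ be a continuous radial function that vanishes at infinity, and let $\bar f(r)$ be its average over the ball $|x|<r$. Call $f$ *peaked* if $\bar f$ is non-increasing, and *strictly peaked* if $\bar f$ is strictly decreasing. We need three properties.

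(i) *If $f=f_1f_2$ with $f_1>0$, both factors are non-increasing, and $\bar f\ge0$, then $f$ is peaked.*

Indeed, $\bar f'=N(f-\bar f)/r$. If $f(r)\le0$, this is non-positive. If $f(r)>0$, then $f$ is non-increasing on $[0,r]$, and again $f(r)\le\bar f(r)$.

(ii) *If $f\not\equiv0$ is peaked, then $p_\tau*f$ is strictly peaked.*

For smooth $f$, the ball average of $\nabla^2f$ is $Nf'/r=\bar f''+(N+1)\bar f'/r$. Ball averaging thus turns the radial heat flow in dimension $N$ into the one in dimension $N+2$. That flow makes a bounded, non-constant, non-increasing radial function strictly decreasing.

(iii) *Let $f$ be strictly peaked, and let $q>0$ be radial, smooth, integrable and strictly decreasing. Put*

$$
F(r)=\int_{|x|<r}qf\Big/\int_{|x|<r}q,\qquad F(0)=f(0).
$$

*Then $F(r)>F(\infty)>0$ for $0\le r<\infty$.*

To see this, write $q$ as a superposition of indicators of balls. Then $F(\infty)$ is a weighted mean of $\bar f$, so $0<F(\infty)<f(0)$. For $0<r<\infty$, the same representation gives

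$$
\int_0^\infty\big[\bar f(s\wedge r)-F(r)\big](s\wedge r)^N\,|q'(s)|\,ds=0 .
$$

In particular $\bar f(r)\le F(r)$. Replacing $s\wedge r$ by $s$ therefore strictly lowers the integrand for $s>r$. This gives $F(\infty)<F(r)$.

**Shape of a solution.** The function $\Omega$ is strictly decreasing and tends to $-k^2$. Also $\Omega(0)>0$, since $K=\int\Omega\psi^2>0$. The quantity

$$
-r^{N-1}\psi'(r)=\int_0^r\Omega\psi\,s^{N-1}ds
$$

is non-negative, and it first strictly increases and then strictly decreases. It is thus positive for $r>0$.

Hence $v=-\psi'/\psi$ is positive, and $v\sim\Omega(0)r/N$ at the origin. It obeys

$$
v'=v^2+\Omega-(N-1)v/r .
$$

A value bounded away from $k$ at sufficiently large $r$ would force $v$ to reach zero or to blow up. Therefore $v\to k$ at infinity.

By (i), $\Omega\psi$ is peaked, so its ball average $-N\psi'/r$ is non-increasing. The ball average of $-\nabla^2(\psi^2)$ equals $2\psi\,(-N\psi'/r)$. Thus $-\nabla^2(\psi^2)$ is peaked, as is $\psi^2$ itself.

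**Lemma 2.** *If $\psi_0,\psi_1$ are solutions with $\lambda_1\ge\lambda_0$, then $D(\psi_1)\ge D(\psi_0)$.*

*Proof.* We use the sliding method [19], with dilations in place of translations. For $\ell\ge1$ put

$$
\phi(x)=\ell^{-N/2}\psi_0(x/\ell),\qquad\Theta(r,\ell)=\frac{\ell\,v_1(r)}{v_0(r/\ell)} .
$$

The ratio $\Theta$ extends continuously to $r\in[0,\infty]$, with end values $\ell^2\Omega_1(0)/\Omega_0(0)$ and $\ell k_1/k_0$. Each $v_i$ is comparable to $\min(r,1)$, so $\Theta\ge c\ell$. Let $\ell\ge1$ be the smallest value for which $\Theta\ge1$ for all $r$. Suppose that $\ell>1$.

The ratio $\psi_1^2/\phi^2$ is non-increasing, and $\psi_1^2-\phi^2$ has integral zero. Its ball averages are therefore non-negative, and it is peaked by (i). Consider

$$
f(x)=\lambda_1(C*\psi_1^2)(x)-\ell^{-2}\lambda_0(C*\psi_0^2)(x/\ell).
$$

We have $(p_1*\psi_0^2)(x/\ell)=\ell^N(p_{\ell^2}*\phi^2)(x)$ and $\partial_\tau p_\tau=\frac12\nabla^2p_\tau$. Hence

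$$
\begin{aligned}
(2\pi)^{-N/2}f={}&(\lambda_1-\lambda_0)\,p_1*\psi_1^2+\lambda_0\,p_1*(\psi_1^2-\phi^2)\\
&+\lambda_0(1-\ell^{N-2})\,p_{\ell^2}*\phi^2+\frac{\lambda_0}2\int_1^{\ell^2}p_\tau*\big(-\nabla^2(\phi^2)\big)\,d\tau .
\end{aligned}
$$

All coefficients are non-negative because $N\le2$. By (ii), every term is peaked and the last is strictly peaked. So $f$ is strictly peaked.

Put $q=\psi_1\phi$ and $\kappa=k_1^2-k_0^2/\ell^2$. Green's identity on the ball $B_r$ gives

$$
|\partial B_r|\,q(r)\big[v_1(r)-\ell^{-1}v_0(r/\ell)\big]=\int_{B_r}q\,(f-\kappa).
$$

Letting $r\to\infty$ shows that $\kappa=F(\infty)$, in the notation of (iii). That property gives $\Theta>1$ for $0<r<\infty$. It also gives $f(0)>\kappa>0$, which says that $\Theta>1$ at $r=0$ and at $r=\infty$. By compactness we could then decrease $\ell$, a contradiction.

Thus $\ell=1$, and $\psi_1^2/\psi_0^2$ is non-increasing. The difference $\psi_1^2-\psi_0^2$ has integral zero and can change sign only from positive to negative. Integrating it against the decreasing function $C*(\psi_1^2+\psi_0^2)$ gives $D(\psi_1)-D(\psi_0)\ge0$. ∎

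**Continuity of the transition.** For the maximizers, $a=\Gamma\lambda\sqrt D/2$. By Lemma 2, a larger $\lambda$ gives a strictly larger $a$, so $\lambda$ is non-decreasing in $a$. By (3.1), $\sqrt{D(\psi_a)}$ is a subgradient of $e$ at $a$. Wherever $e$ is differentiable, we thus have

$$
\frac{e'(a)}a=\frac2{\Gamma\lambda},
$$

and this ratio is non-increasing in $a$. The non-decreasing function $e'$ can therefore have no jumps, and every $\Gamma$ is regular. Furthermore,

$$
e(\sqrt2)-e(a)=\int_a^{\sqrt2}\frac{e'(s)}s\,s\,ds\ge t_*\Big(1-\frac{a^2}2\Big).
$$

Hence $t_c=t_*=\sqrt{D(\psi_{\sqrt2})/2}$.

**Large $\Gamma$ in one dimension.** Young's inequality gives $D\le\sqrt{2\pi}\int\psi^4$, with asymptotic equality when a fixed profile is dilated by a large factor. The sharp Gagliardo–Nirenberg inequality states that $\int\psi^4\le(K/3)^{1/2}$, with equality for hyperbolic secant profiles [20]. As $a\to0$ the optimal width of such a profile diverges, so

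$$
e_1(a)\sim\max_{K>0}\Big[a\Big(\frac{2\pi K}3\Big)^{1/4}-\frac K2\Big]=\frac34\Big(\frac\pi3\Big)^{1/3}a^{4/3}.
$$

By convexity, $e_1'(a)\sim(\pi a/3)^{1/3}$. Finally,

$$
t_c=\frac{e_1'(\sqrt2/\Gamma)}{\sqrt2}\sim\Big(\frac{\pi}{6\Gamma}\Big)^{1/3}.
$$

This completes the proof of Theorem 2(d). ∎
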